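\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Chern-Simons vortices with large flux]{Classification and uniqueness of non-topological Chern-Simons vortices with large flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Simons-Higgs equation, Non-topological solution, Uniqueness, Pohozaev identity}

\begin{abstract}
We classify the non-topological solutions of the self-dual Chern-Simons-Higgs equation in the plane when the vortex points are fixed and the flux is large. No symmetry is assumed. Every such solution is uniformly close to the sum of a topological solution and a vortex-free radial solution, whose center minimizes an explicit convex function. Moreover, each nondegenerate topological solution accounts for exactly one non-topological solution of each large flux. In particular, the solution is unique if the vortex points are close together or far apart, and it is radially symmetric if they coincide. The difficulty is that the mass is unbounded and concentrates on a long wall, which is held in place only by exponentially small forces.
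\end{abstract}
\maketitle

\section{Introduction}

The Abelian Chern-Simons-Higgs model is a gauge theory in $(2+1)$ dimensions whose vortices carry both magnetic flux and electric charge. For the sixth order potential of Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}, it has a first order self-dual system. Suppose that the Higgs field $\phi$ vanishes to order $N_j$ at distinct points $p_1,\dots,p_J$. After scaling, $u=\log|\phi|^2$ satisfies
\begin{equation}\label{eq}
\Delta u+e^u(1-e^u)=4\pi\sum_{j=1}^JN_j\delta_{p_j}\quad\text{in }\R^2;
\end{equation}
see \cite{T} for the derivation. We write
$$N=\sum_jN_j\ge1,\qquad f(t)=e^t(1-e^t),\qquad F(t)=e^t-\tfrac12e^{2t}.$$

A solution is \emph{topological} if it tends to $0$ at infinity. The set $\cT$ of such solutions is nonempty \cite{W}. A solution is \emph{non-topological} if, for some $R>2$,
\begin{equation}\label{bc}
u(x)=-R\log|x|+O(1)\quad\text{as }|x|\to\infty.
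\end{equation}
Let $\cS_R$ be the set of solutions of \eqref{eq}--\eqref{bc}. Their mass is $\int f(u)\,dx=2\pi(R+2N)$, which is a fixed multiple of the flux. The basic results on them are due to Spruck-Yang, Chan-Fu-Lin and Choe-Kim-Lin.

\begin{thm}[\cite{SY,CFL,CKL}]
\begin{itemize}
\item[(1)] In the absence of vortices, for each $R>4$ there is exactly one radial solution $U_R$ satisfying \eqref{bc}.
\item[(2)] If $J=1$, $p_1=0$ and $R>2N+4$, then $\cS_R$ contains exactly one radial function.
\item[(3)] For arbitrary vortex points, $\cS_R\neq\emptyset$ if $R>2N+4$ and $R+2N\ne\frac{4Nk}{k-1}$ for $k=2,\dots,N$.
\end{itemize}
\end{thm}

Much less is known about the whole set $\cS_R$. The degree argument of \cite{CKL} gives no uniqueness, and the constructions of \cite{CI,CFL} give particular solutions. The blow-up analysis of \cite{CKL,LL,LZ} requires bounded mass. In physics, solitons of large flux are described as circular domain walls, within the radial ansatz \cite{JLW,BG}. Without vortices, radial symmetry follows by moving planes \cite{SY}. That method breaks down for $N\ge1$, because $u$ tends to $-\infty$ both at the vortices and at infinity. To our knowledge, no uniqueness or symmetry theorem covering all of $\cS_R$ is available for any $R>2N+4$, even for one simple vortex. We consider two issues:
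\begin{itemize}
\item[(1)] Does the circular wall describe \emph{every} solution of large flux, and where is the wall located?
\item[(2)] Is a solution determined by its vortex points and its flux? Is it radial when the points coincide?
\end{itemize}

Let $I_0,K_0$ be the modified Bessel functions and put $g(z)=z-f(-z)$, which is nonnegative for $z\ge0$. For $v\in\cT$ denote
$$\nu_v=g(-v)\,dx+4\pi\sum_jN_j\delta_{p_j},\qquad \Phi_v(a)=\int_{\R^2}I_0(|x-a|)\,d\nu_v(x).$$
The integral converges by Lemma \ref{top}. Since $I_0(|x|)$ is the mean of $e^{x\cdot\omega}$ over unit vectors $\omega$, the function $\Phi_v$ is coercive and has positive definite Hessian. Let $a_v$ be its minimum point. The first issue is settled by the following theorem.

\begin{thm}\label{main1}
Fix any vortex points. Let $u_n\in\cS_{R_n}$ with $R_n\to\infty$. Then, along a subsequence, there is $v\in\cT$ such that
$$\|u_n-v-U_{R_n}(\cdot-a_v)\|_{L^\infty(\R^2)}\to0.$$
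Moreover, $U_R(R-1+s)\to W(s):=-\log(1+e^s)$ locally uniformly in $s$ as $R\to\infty$.
\end{thm}

We call $v\in\cT$ \emph{nondegenerate} if $\Delta\phi+f'(v)\phi=0$ has no nonzero bounded solution. The next theorem reduces the second issue, for large flux, to the topological problem.

\begin{thm}\label{main2}
Let $v\in\cT$ be nondegenerate and let $\eps>0$ be small. For all large $R$, exactly one $u\in\cS_R$ satisfies $\|u-v-U_R(\cdot-a_v)\|_{L^\infty(\R^2)}<\eps$. If every element of $\cT$ is nondegenerate, then $\cT$ is finite and
$$\#\cS_R=\#\cT\quad\text{for all large }R.$$
\end{thm}

\begin{thm}\label{main3}
There are $\ell_0,\ell_1>0$, depending only on $N$, with the following property. Assume one of the conditions
$$(1)\ J=1,\qquad(2)\ \max_{j\neq k}|p_j-p_k|\le\ell_0,\qquad(3)\ \min_{j\ne k}|p_j-p_k|\ge\ell_1.$$
Then $\cS_R$ consists of exactly one solution for all large $R$. In case $(1)$ it is radially symmetric about $p_1$.
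\end{thm}

The proofs compare Pohozaev identities on a global and on a local scale, as is done for bounded mass in \cite{CKL,LL}. The global identity evaluates $\int F(u)$. We combine it with the isoperimetric inequality, following Lions \cite{L}. The vortices spoil Lions' equality case, but only by a lower order term, so the mass still concentrates near a single circle of radius about $R$.

The main obstacle is that the vortices might lie on this circle. We exclude this with a moving plane argument \cite{GNN} in which a disk around the reflected vortices is removed, followed by a sliding argument \cite{BN}. Once the vortices are deep inside, the isoperimetric defect is exponentially small. The local identity then detects the force between the wall and the vortices. This force is exponentially small too, as in spike-layer problems \cite{NW}, and it determines the center.

The thresholds for $R$ depend on the vortex points and are not explicit. Our method says nothing about moderate flux, and we leave open the following.

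\medskip
\textbf{Question:} If $N=1$, is every non-topological solution radially symmetric?
\medskip

Section \ref{s2} contains the Pohozaev identities, the selection of the disk enclosed by the wall, and the estimates near the wall. The theorems are proved in Section \ref{s3}.

\section{Some basic lemmas}\label{s2}

Write $B_r=B_r(0)$ and fix $r_0$ with all $p_j\in B_{r_0-1}$. We consider a sequence $u\in\cS_R$ with $R\to\infty$. We omit the index, pass to subsequences freely, and take $R$ large. Constants $C,c>0$ are independent of $R$ and may change from line to line, so powers of $R$ are absorbed in $e^{-cR}$. Terms $o(R)$ are uniform in $x$. We write $U=U_R$. Lemmas \ref{poh} and \ref{disk} also hold for $U$, with the terms that refer to vortices omitted.

The maximum principle gives $z:=-u>0$. The function $w=u-2\sum N_j\log|x-p_j|$ is smooth, and
\begin{equation}\label{green}
w(x)=\mathrm{const}-\frac1{2\pi}\int\log|x-y|\,f(u(y))\,dy.
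\end{equation}
Define the \emph{center} $a$ of $u$ by $2\pi Ra=\int x\,(-\Delta u)$. Then
\begin{equation}\label{center}
u(a+x)=-R\log|x|+\mathrm{const}+O(|x|^{-2})\quad\text{as }|x|\to\infty,
\end{equation}
and this expansion can be differentiated. We begin with the global Pohozaev identities.

\begin{lem}\label{poh}
We have
$$\sum_jN_j\nabla w(p_j)=0,\qquad|\nabla w|\le C,\qquad\int F(u)\,dx=\frac\pi2R^2+O(1).$$
Moreover $|\nabla U|\le1-e^U$.
\end{lem}

\begin{proof}
Let $X$ be a constant vector or $X=x$. Wherever $\Delta u+f(u)=h$, we have
\begin{equation}\label{div}
\operatorname{div}\Big[(X\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2X+F(u)X\Big]=F(u)\operatorname{div}X+h\,X\cdot\nabla u.
\end{equation}
Put $\xi_j=\nabla(u-2N_j\log|x-p_j|)(p_j)$. Integrating over a large disk with small disks around the $p_j$ removed, we get
$$\sum N_j\xi_j=0,\qquad2\int F(u)=\pi R^2-4\pi\sum N_j^2-4\pi\sum N_j\,p_j\cdot\xi_j.$$
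The mutual terms in $\sum N_j\xi_j$ cancel, which gives the first assertion. The third follows from the second.

For the second we use Modica's function $P=|\nabla u|^2+2F(u)$, see \cite{M}. Off the vortices, $\Delta P=2|D^2u|^2-2f(u)^2$ and $D^2u\nabla u=\frac12\nabla P-f(u)\nabla u$. Hence
$$\Delta P+2f(u)|\nabla u|^{-2}\nabla u\cdot\nabla P\ge0\quad\text{where }\nabla u\ne0.$$
We have $P\le1$ at critical points and $P\to0$ at infinity. Thus $P\le\max\{1,\max_{\partial B_{r_0}}P\}$ outside $B_{r_0}$. For $U$ we get $P\le1$, which is the last assertion.

It follows that $m:=\sup|\nabla w|\le\max_{\overline B_{r_0}}|\nabla w|+C$. Suppose $m\to\infty$. Since $|\Delta w|\le1$, the functions $(w-w(0))/m$ converge in $C^1_{loc}$ to a harmonic function whose gradient has supremum $1$. This function is linear and nonzero, contrary to the first assertion.
\end{proof}

Next we record a consequence of Bonnesen's inequality.

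\begin{lem}\label{bon}
Let $\Omega$ be a smooth bounded open set with area $A$ and perimeter $\ell$, and put $\sigma=\ell^2-4\pi A$. Let $D$ be the domain enclosed by its longest boundary curve. Then the other boundary curves have total length at most $\sigma/\ell$, and $\Omega$ coincides with $D$ outside the regions that they enclose. Moreover, $B_\rho(b)\subset D\subset B_{\rho+\sqrt\sigma}(b)$ for some $b$ and $\rho$.
\end{lem}

\begin{proof}
Let $l_1\ge l_2\ge\cdots$ be the lengths of the curves. Then $4\pi A\le\sum l_i^2\le l_1\ell$, so $\ell-l_1\le\sigma/\ell$. A point off $\partial\Omega$ lies in $\Omega$ exactly when an odd number of curves enclose it. Therefore $4\pi|D|\ge4\pi A-(\ell-l_1)^2$, and so $l_1^2-4\pi|D|\le\sigma$. Bonnesen's inequality for Jordan curves \cite{O} states that $\pi^2(r_{\rm out}-r_{\rm in})^2\le l_1^2-4\pi|D|$, where $r_{\rm in}$ and $r_{\rm out}$ are the inradius and circumradius of $D$. Take for $B_\rho(b)$ an inscribed disk.
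\end{proof}

We can now select the disk enclosed by the wall.

\begin{lem}\label{disk}
There is a point $b$, depending on $u$, such that the following hold with $d(x)=(R-|x-b|)_+$ and $d_0=d(0)$.
\begin{itemize}
\item[(1)] $\min\{1,z(x)\}\le\exp\big(-\min\{|x|,d(x)\}+o(R)\big)$ in $\R^2$. If $d_0\ge cR$, then also $z(x)\le Ce^{-3|x|/4}$ for $r_0\le|x|\le d_0/2$.
\item[(2)] For fixed $T$, we have $u(x)=-R\log^+(|x-b|/R)+o(R)$ in $B_{TR}(b)\setminus B_{r_0}$. The upper bound holds in all of $B_{TR}(b)$.
\item[(3)] For fixed $\eps>0$ and $|x-b|\ge(1+\eps)R$,
$$u(x)\le-\frac R2\log\frac{|x-b|}R,\qquad\nabla w(x)=-R\frac{x-b}{|x-b|^2}+\frac{o(R)}{|x-b|}.$$
\end{itemize}
The point $b$ may be changed by $o(R)$.
\end{lem}

\begin{proof}
\textbf{Step 1:} Level sets. For $t<0$ let $A(t)$ and $\ell(t)$ be the area and perimeter of $\{u>t\}$, and let $M(t)=\int_{\{u>t\}}f(u)$. At regular values,
$$M(t)=\int_{\{u=t\}}|\nabla u|,\qquad-M'(t)=f(t)\int_{\{u=t\}}|\nabla u|^{-1},$$
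so $f\ell^2\le-MM'$. Also $\int_{-\infty}^0fA\,dt=\int F(u)\,dx$. Hence
\begin{equation}\label{defect}
\int_{-\infty}^0(\ell^2-4\pi A)f\,dt\le\frac12M(-\infty)^2-4\pi\int F(u)=O(R).
\end{equation}
Since $\int f(u)=O(R)$, we have $A(s)-A(t)=O(R)$ for fixed $s<t<0$. Furthermore
$$F(t)A(t)\le\int F(u)\le\tfrac12A(t)+C_t\int f(u).$$
As $F(0)=\frac12$, these facts give $A(t)=\pi R^2+o(R^2)$ for each fixed $t<0$.

By \eqref{defect}, every fixed interval in $(-\infty,0)$ contains a regular value $t$ with $\ell^2-4\pi A=O(R)$. Apply Lemma \ref{bon} at this level. The domain $D_t$ lies between two concentric disks of radius $R+o(R)$, and the other level curves have total length $O(1)$. Superlevel sets are nested, so the centers obtained from different intervals agree up to $o(R)$. Let $b$ be one of them.

\step{Step 2:} The interior. A point of $D_t$ with $u<t$ belongs to a component of $\{u<t\}$ of diameter $O(1)$. This component contains a vortex, since $u$ is superharmonic elsewhere. Thus $u\ge t$ in $D_t\setminus B_C$.

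Given $\theta<1$, choose the interval so close to $0$ that $z\le1$ and $\Delta z\ge\theta^2z$ in $D_t\setminus B_C$. If $B_s(x)\subset D_t\setminus B_C$, comparison gives $z(x)\le1/I_0(\theta s)$. Letting $\theta\to1$ gives the first part of (1). Taking $\theta=9/10$ and using the gradient bound gives the second.

\step{Step 3:} The exterior. For fixed $t$, we have
$$M(t)^2\ge8\pi\int_t^0fA\ge4\pi^2R^2(1-e^t)^2-o(R^2).$$
Using very negative levels in Step 1, we see that the mass outside $B_{(1+\eps)R}(b)$ is $o(R)$.

Choose $x_0\in B_{R/2}(b)$ with $|x_0|\ge R/4$, so that $u(x_0)=o(1)$. The difference between $u(x)-u(x_0)$ and $w(x)-w(x_0)$ is at most $2N\log(1+C|x-x_0|/R)$. It is at least $-C\log R$ in $B_{TR}(b)\setminus B_{r_0}$. The functions $(w(b+Ry)-w(x_0))/R$ are equi-Lipschitz. Their limit is nonpositive, vanishes in the unit disk, is harmonic outside it, and has Laplacian of total mass $-2\pi$. So the limit is $-\log^+|y|$. This proves (2), and it shows that the rescaled mass converges to the uniform measure on the unit circle.

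Now let $|x-b|=\tau R$ with $\tau\ge4$. We have
$$\log\frac{|x_0-y|}{|x-y|}\le\log\frac5\tau\ \text{ for }y\in B_{2R}(b),\qquad\log\frac{|x_0-y|}{|x-y|}\le\log(2+\tau)+\log^+\frac R{|x-y|}\ \text{ for all }y.$$
The gradient bound gives $\int_{B_r(x)}f(u)\le Cr$ for all $r$. Hence \eqref{green} yields $u(x)\le-(R-o(R))\log\tau+CR$. Together with (2), this proves the first part of (3). For the second, differentiate \eqref{green}. By the first part, the mass outside $B_{(1+\eps/2)R}(b)$ contributes $O(e^{-cR}/|x-b|)$. The remaining mass is handled by its convergence to the uniform measure.
\end{proof}

Let $K(x)=\frac1{2\pi}K_0(|x|)$. At infinity, $K=e^{-|x|+O(\log|x|)}$ and $\nabla K/K=-x/|x|+o(1)$. Since $z$ grows only logarithmically,
\begin{equation}\label{rep}
z=K*\nu,\qquad\nu:=(-\Delta+1)z=g(z)\,dx+4\pi\sum_jN_j\delta_{p_j}.
\end{equation}
Note that $g(0)=0$, $0\le g'(z)\le3\min\{1,z\}$ and $|g''(z)|\le3$ for $z\ge0$. The following proposition keeps the vortices away from the wall.

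\begin{prop}\label{inside}
We have $d_0\ge cR$.
\end{prop}

\begin{proof}
The first identity of Lemma \ref{poh} and Lemma \ref{disk}(3) give $|b|\le R+o(R)$. Suppose that $|b|/R\to1$. In this proof we move the origin to $b$ and rotate, so that the vortices lie within $O(1)$ of a point $p=(R+o(R))e_1$.

\step{Step 1:} For fixed $\eps>0$ we claim that
\begin{align}
z(x)&\ge e^{-d(x)-o(R)}&&\text{for }|x|\le R+o(R),\label{low}\\
z(x)&\le e^{-d(x)+o(R)}&&\text{for }|x|\le(1-\eps)R,\label{up}\\
\nabla z/z&=x/|x|+o(1)&&\text{for }\eps R\le|x|\le(1-\eps)R.\label{dir}
\end{align}
For every $\eps$, the density of $\nu$ outside $B_{(1+\eps)R}$ is at least $1$. So \eqref{rep} gives \eqref{low}. Since $|x-p|\ge d(x)-o(R)$, Lemma \ref{disk}(1) gives \eqref{up}. It also gives $\nu(B_1(y))\le e^{-2d(y)+o(R)}$ for $|y|\le3R$, and farther out the density of $\nu$ is at most $C|y|$.

The function $y\mapsto|x-y|+2d(y)$ attains its minimum $d(x)$ only at $y=Rx/|x|$. Thus, for every fixed $\delta>0$, the points at distance at least $\delta R$ from $Rx/|x|$ contribute at most $e^{-d(x)-cR}$ to $K*\nu$ and to $\nabla K*\nu$. Now \eqref{dir} follows from \eqref{low} and the asymptotics of $\nabla K/K$.

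\step{Step 2:} Moving planes. For a unit vector $e$, put $H_\mu=\{x\cdot e>\mu\}$. Let $x^\mu$ be the reflection of $x$ in $\partial H_\mu$, and let $\phi_\mu(x)=u(x)-u(x^\mu)$. We use two families of domains:
\begin{itemize}
\item[(A)] $e=\pm e_2$, $\mu\ge R/4$, and $\Sigma_\mu=H_\mu\setminus\overline{B_{R/100}(p^\mu)}$;
\item[(B)] $e=e_1$, $\mu\le R/2$, and $\Sigma_\mu=H_\mu$.
\end{itemize}
In both cases $u(x^\mu)$ is smooth on $\overline\Sigma_\mu$, and $\phi_\mu\to0$ at infinity. In case (B), $\phi_\mu\to-\infty$ at the vortices. In case (A), $\phi_\mu<0$ on the removed circle. Indeed, on that circle $|x|\ge1.1R$ and $|x^\mu|\le1.01R+o(R)$, so Lemma \ref{disk} gives $u(x)\le-0.04R$ and $u(x^\mu)\ge-0.02R$.

First, if $\phi_\mu\le0$ in $\Sigma_\mu\cap\overline B_{2R}$, then $\phi_\mu\le0$ in $\Sigma_\mu$. Otherwise $\phi_\mu/\psi$, where $\psi=1-R/|x|$, has a positive interior maximum in $\Sigma_\mu\setminus\overline B_{2R}$. At that point
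$$-e^u\phi_\mu\le\Delta\phi_\mu\le\phi_\mu\Delta\psi/\psi\le-R|x|^{-3}\phi_\mu.$$
This contradicts $e^u\le(|x|/R)^{-R/2}$.

Let $\Lambda$ be the set of $\mu$ in the given range for which $\phi_\mu\le0$ in $\Sigma_\mu$. It is closed. For $\mu\in\Lambda$, the strong maximum principle and Hopf's lemma give $\phi_\mu<0$ in $\Sigma_\mu$ and $\partial_eu<0$ on $\partial H_\mu$.

The set $\Lambda$ is also relatively open. Indeed, suppose $\mu_k\notin\Lambda$ and $\mu_k\to\mu\in\Lambda$. There are $x_k\in\Sigma_{\mu_k}\cap\overline B_{2R}$ with $\phi_{\mu_k}(x_k)>0$. Any limit point of $x_k$ lies on $\partial H_\mu$, and the mean value theorem gives $\partial_eu\ge0$ there, a contradiction.

In case (A), $\Lambda$ contains every $\mu>2R$, so it is the whole range. Thus
\begin{equation}\label{mono}
x_2\,\partial_2u<0\quad\text{for }|x_2|\ge R/4.
\end{equation}

\step{Step 3:} We show that $R/2\in\Lambda$ in case (B). Write $x^*=x^{R/2}$, $\phi=\phi_{R/2}$ and $y_\pm=\frac R2(1,\pm\sqrt3)$. We claim that $\phi<0$ in $H_{R/2}\cap\overline B_{2R}$ outside the disks $B_{R/20}(y_\pm)$. If not, take a sequence of violating points $x$ with $x/R\to\tilde x$.

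If $\tilde x_1>1/2$, then $|x|-|x^*|\ge cR$. We obtain $\phi(x)<0$ from Lemma \ref{disk}(2) when $|\tilde x|>1$, and from \eqref{low}--\eqref{up} when $|\tilde x|\le1$. If $\tilde x_1=1/2$, then $|\tilde x|\neq1$. By \eqref{dir} or Lemma \ref{disk}(3), $\partial_1u<0$ on the segment from $x^*$ to $x$, so again $\phi(x)<0$. The claim follows.

Let $Q$ be the rectangle $0\le x_1-R/2\le R/10$, $|x_2-\sqrt3R/2|\le R/10$. Then $\phi\le0$ on $\partial Q$. In $Q$, both $u(x)$ and $u(x^*)$ solve the equation without sources, and by \eqref{mono} they decrease strictly in $x_2$. Hence, for $0<s\le R/5$, the function $u(x+se_2)-u(x^*)$ is negative on the boundary of $Q_s=Q\cap(Q-se_2)$.

If $\max_Q\phi>0$, take the largest $s$ for which the maximum of this function on $Q_s$ is nonnegative. Then $0<s<R/5$, and the maximum is zero and interior. This contradicts the strong maximum principle. So $\phi\le0$ in $Q$, and likewise near $y_-$. By Step 2, $R/2\in\Lambda$.

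Consequently $\Lambda=(-\infty,R/2]$ in case (B). This is impossible, because $u(x^\mu)\to-\infty$ for fixed $x$ as $\mu\to-\infty$.
\end{proof}

For the finer analysis we use the weight and norm
$$q(x)=\min\{1,(|x|/R)^{-R/100}\},\qquad\|k\|_*=\sup|k|/q.$$

\begin{lem}\label{mp}
Suppose $|V|\le C_0q$ in $\R^2$ and $V\le-1/3$ in $B_{R-C_0}$. There are $T$ and $C$, depending only on $C_0$, such that every bounded solution of $\Delta\phi+V\phi=k$ satisfies
$$\|\phi\|_\infty\le C\sup_{||x|-R|\le T}|\phi|+C\|k\|_*.$$
\end{lem}

\begin{proof}
Take $T\ge C_0$. In $B_{R-T}$ the maximum principle applies. For $|x|\ge r_1:=R+T$, put
$$\beta=m^{-2}r_1^2q(r_1)\big(1-(|x|/r_1)^{-m}\big),\qquad m=R/100-2.$$
Then $-\Delta\beta=q$ and $0\le\beta\le Ce^{-T/200}$. The maximum principle for bounded subharmonic functions in an exterior domain gives
$$|\phi|\le\sup_{|x|=r_1}|\phi|+(C_0\|\phi\|_\infty+\|k\|_*)\beta\quad\text{for }|x|\ge r_1.$$
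For large $T$, the term containing $\|\phi\|_\infty$ is absorbed.
\end{proof}

Fix a cut-off $0\le\chi\le1$, with bounded derivatives, which vanishes in $B_{d_0/4}$ and equals $1$ outside $B_{d_0/4+1}$. Put $\hat u=\chi u$. By Lemma \ref{disk}(1) and Proposition \ref{inside},
\begin{equation}\label{cut}
\Delta\hat u+f(\hat u)=h,\qquad\|h\|_{C^1}\le e^{-cR},\qquad\eps_0:=\sup_{B_{d_0/4+1}}|\hat u|\le e^{-cR},
\end{equation}
and $h$ is supported in $\overline B_{d_0/4+1}$. We next show that the wall is round up to an exponentially small error.

\begin{prop}\label{round}
We have $a=b+o(R)$ and $\|\hat u-U(\cdot-a)\|_{C^1(\R^2)}\le e^{-cR}$. Moreover $e^U\le Cq$, $|U|\le Ce^{(|x|-R)/3}+e^{-cR}$ in $B_R$, and $U(R-1+s)\to W(s)$ in $C^1_{loc}(\R)$.
\end{prop}

\begin{proof}
Steps 1--4 also apply to $U$ in place of $\hat u$, with $h=0$.

\step{Step 1:} Level sets. Identity \eqref{div} gives
\begin{equation}\label{area}
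\int F(\hat u)=\frac\pi2R^2+O(e^{-cR}).
\end{equation}
Repeat the derivation of \eqref{defect} for $\hat u$ and $t<-\eps_0$, with $M(t)=\int_{\{\hat u>t\}}(f(\hat u)-h)$. Now $M(-\infty)=2\pi R$, and $\int_{-\eps_0}^0fA\le e^{-cR}$. Therefore
$$\int_{-\infty}^{-\eps_0}(\ell^2-4\pi A)f\,dt\le e^{-cR}.$$
Choose regular values $t_0\in(-\frac15,-\frac1{10})$ and $t_1\in(-11,-10)$ at which $\ell^2-4\pi A\le e^{-cR}$. The set $\{\hat u>t_0\}$ has no holes, by the minimum principle. Lemma \ref{bon} and the gradient bound give a disk $B_\rho(b')$ in which $\hat u\ge t_0$, with $|\hat u-t_0|\le e^{-cR}$ on its boundary. Here $\rho=R+o(R)$ and $b'=b+o(R)$. For the rest of this proof we translate $b'$ to the origin.

At level $t_1$ we obtain, up to $o(1)$, a disk which contains $B_\rho$ and has area at most $\pi\rho^2+CR$. The other level curves have length $o(1)$. So $\hat u<-9$ outside $B_{\rho+C}$.

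\step{Step 2:} Decay. In $B_\rho$ we have $\Delta|\hat u|\ge\frac12|\hat u|-|h|$. Hence $|\hat u|\le Ce^{(|x|-\rho)/3}+e^{-cR}$ there.

For the exterior let $S(s)=-9-2\log\cosh(\kappa s)$ with $2\kappa^2=e^{-9}$. Then $S''=-e^S$ and $\frac1{70}<2\kappa<\frac1{50}$. For $\rho+C\le\tau\le2R$, the function $S(|x|-\tau)$ is a strict supersolution in $\tau<|x|<2R$. It exceeds $\hat u$ on both boundary circles, by Step 1 and Lemma \ref{disk}(2). As $\tau$ decreases from $2R$, no first touching point can occur. Thus $\hat u\le C-(|x|-\rho)/70$ for $\rho\le|x|\le2R$.

These bounds and Lemma \ref{disk}(3) give $\int F(\hat u)=\frac\pi2\rho^2+O(R)$. So $\rho=R+O(1)$ by \eqref{area}, and
\begin{equation}\label{decay}
e^{\hat u}\le Cq\ \text{ in }\R^2,\qquad|\hat u|\le Ce^{(|x|-R)/3}+e^{-cR}\ \text{ in }B_R.
\end{equation}

\step{Step 3:} Approximate symmetry. For a rotation $\Gamma$, put $\phi=\hat u-\hat u\circ\Gamma$. Then $\Delta\phi+V\phi=h-h\circ\Gamma$, where $|V|\le\min\{1,Cq\}$ in $\R^2$ and $V\le-1/3$ in $B_\rho$. The maximum principle gives $|\phi|\le e^{-cR}$ in $B_\rho$.

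We use the three-ball inequality \cite{ARRV}: if $\Delta\phi+V\phi=0$ and $|V|\le1$ in $B_{2r}(x_0)$, with $r>1$, then
$$\sup_{B_r(x_0)}|\phi|\le C\Big(\sup_{B_1(x_0)}|\phi|\Big)^\vartheta\Big(\sup_{B_{2r}(x_0)}|\phi|\Big)^{1-\vartheta},$$
where $C$ and $\vartheta\in(0,1)$ depend only on $r$. Apply it with $|x_0|=\rho-1$, noting that $|\phi|\le CR$ in $B_{2R}$. We get $|\phi|\le e^{-cR}$ for $||x|-R|\le T$, and then everywhere by Lemma \ref{mp}.

So the circular mean $\bar u$ of $\hat u$ satisfies $|\hat u-\bar u|\le e^{-cR}$. It also satisfies \eqref{area} and \eqref{decay}, and $\|\Delta\bar u+f(\bar u)\|_*\le e^{-cR}$. Since $2\pi Ra=\int x(f(\hat u)-h)$, we obtain $|a|\le e^{-cR}$ in the present coordinates.

\step{Step 4:} The profile. The functions $\bar u(R+s)$ converge in $C^1_{loc}$ to a solution of $y''+f(y)=0$. By \eqref{decay}, it tends to $0$ at $-\infty$ and to $-\infty$ at $+\infty$. So it equals $W(s-s_0)$ for some $s_0$. Since $F(W)=\frac12e^W-\frac12(e^W)'$, we have $\int_\R(F(W)-\frac12\mathbf 1_{s<0})\,ds=\frac12$. Dominated convergence gives
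$$\int F(\bar u)=\frac\pi2(R+s_0)^2+\pi R+o(R).$$
Hence $s_0=-1$ by \eqref{area}.

\step{Step 5:} Comparison with $U$. Put
$$V=\int_0^1f'(U+t(\bar u-U))\,dt,\qquad V_0=\int_0^1f(U+t(\bar u-U))\,dt.$$
We claim that every bounded radial function $\phi$ satisfies
\begin{equation}\label{radial}
\|\phi\|_\infty\le C\|\Delta\phi+V\phi\|_*+\frac CR\Big|\int V_0\phi\Big|.
\end{equation}
Otherwise we may assume that $\|\phi\|_\infty=1$ and that both terms on the right tend to $0$. By Lemma \ref{mp}, $\phi(R-1+s)$ converges to a nonzero bounded solution of $y''+f'(W)y=0$. The second solution $W'\int W'^{-2}$ is unbounded, so $y=\lambda W'$ with $\lambda\ne0$. By \eqref{decay} and dominated convergence,
$$\frac1{2\pi R}\int V_0\phi\to\lambda\int_\R f(W)W'=-\frac\lambda2,$$
a contradiction.

For $\phi=\bar u-U$, both terms on the right of \eqref{radial} are $O(e^{-cR})$, by Step 3 and \eqref{area}. This gives the estimate in $L^\infty$. Elliptic estimates give it in $C^1$.
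\end{proof}

We also need a polynomial bound for the operator $\cL=\Delta+f'(U)$.

\begin{lem}\label{lin}
If $\phi$ is bounded and $\phi=\mathrm{const}+O(|x|^{-2})$ at infinity, then $\|\phi\|_\infty\le CR^3\|\cL\phi\|_*$. If $\|k\|_*<\infty$ and $\int k\nabla U=0$, then $\cL\phi=k$ has such a solution.
\end{lem}

\begin{proof}
Let $k=\cL\phi$ with $\|k\|_*\le1$. We treat the angular modes separately.

\step{Case 1:} $\phi$ is radial. Since $\cL(x\cdot\nabla U)=-2f(U)$, Green's formula gives $2\int f(U)\phi=-\int k\,x\cdot\nabla U=O(R^3)$. Apply \eqref{radial} with $\bar u=U$.

\step{Case 2:} $\phi=\phi_1(r)\cos\theta$ or $\phi_1(r)\sin\theta$. The function $Y=-U'>0$ solves the homogeneous equation of this mode. Hence $(rY^2(\phi_1/Y)')'=rYk_1$, where $k_1$ is the coefficient of $k$. Both $\phi_1/Y$ and $rY^2(\phi_1/Y)'$ vanish at infinity. The function $rY$ increases to $R$, and it is at least $cR$ for $r\ge R-T$. Two integrations give $|\phi_1|\le C$ for $r\ge R-T$. Now use Lemma \ref{mp}.

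\step{Case 3:} $\phi$ contains only modes of order at least $2$. The positivity of $Y$ gives
$$3\int\frac{\phi^2}{|x|^2}\le\int\big(|\nabla\phi|^2-f'(U)\phi^2\big)=-\int k\phi.$$
So $\|\phi/|x|\|_{L^2}\le CR^2$. Local estimates give $|\phi|\le CR^3$ in $B_{2R}$, and Lemma \ref{mp} completes the bound.

\medskip
Any bounded $\phi$ with $\|\cL\phi\|_*<\infty$ takes the required form at infinity after we subtract a combination of $\partial_1U$ and $\partial_2U$. So these two functions span the bounded kernel. Under stereographic projection, $\cL\phi=k$ becomes a self-adjoint equation with bounded data on the sphere. The Fredholm alternative gives solvability.
\end{proof}

We close this section with facts on topological solutions. The uniqueness statements are known \cite{CHMY,C}. We include the short proofs because we need nondegeneracy as well.

\begin{lem}\label{top}
\begin{itemize}
\item[(1)] There is $C=C(N)$ such that every $v\in\cT$ satisfies $|v(x)|\le Ce^{-3s/4}$ whenever $s=\min_j|x-p_j|\ge C$. The set $\cT$ is compact for the distance $\|v-v'\|_\infty$, and its nondegenerate points are isolated.
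\item[(2)] Under each condition of Theorem \ref{main3}, $\cT$ consists of one nondegenerate solution.
\end{itemize}
\end{lem}

\begin{proof}
(1) By the maximum principle, $v$ is negative and decays exponentially. So $\int f(v)=4\pi N$, and $\int_{\{v=t\}}|\nabla v|\le4\pi N$ for regular $t<0$. On $\{-\frac15<v<-\frac1{10}\}$, both the area and $\int|\nabla v|^2$ are therefore bounded in terms of $N$. By the coarea formula, some level in this range has length at most $C$. Each component of the corresponding sublevel set contains a vortex. Hence $v\ge-\frac15$ for $s\ge C$.

Comparison now gives the decay, and elliptic estimates give compactness. If distinct solutions converge to $v$, their normalized differences with $v$ attain their maximum modulus within distance $C$ of the vortices. They converge to a nonzero bounded solution of the linearized equation. So a nondegenerate $v$ is isolated.

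(2) Let $J=1$, $p_1=0$ and $v_1,v_2\in\cT$. For $t>1$, $v_2(tx)$ is a supersolution, strict off the origin, and $v_2(tx)-v_1(x)$ is smooth. Choose $r_1$ with $v_1,v_2\ge-\frac15$ outside $B_{r_1}$. If $v_2(tx)\ge v_1(x)$ in $\overline B_{r_1}$, then the maximum principle gives strict inequality in $\R^2$. The inequality in $\overline B_{r_1}$ holds for large $t$, and hence by continuity for all $t>1$. So $v_2\ge v_1$. By symmetry the solution $v$ is unique, and therefore radial.

The function $Y=x\cdot\nabla v$ is smooth and positive, and $(\Delta+f'(v))Y=-2f(v)$. A bounded solution $\phi$ of the linearized equation decays exponentially, so
$$0=\int\big(|\nabla\phi|^2-f'(v)\phi^2\big)\ge2\int f(v)\phi^2/Y.$$
Thus $\phi=0$.

Finally, suppose that uniqueness or nondegeneracy fails along a sequence of configurations whose points all merge, or all separate. Normalize the difference of two solutions, or an element of the kernel. Its maximum modulus is attained within distance $C$ of a vortex. Centered there, the solutions converge by (1) to a topological solution with a single vortex point. The normalized functions converge to a nonzero bounded element of its kernel, a contradiction.
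\end{proof}

\section{Proof of the theorems}\label{s3}

We first derive a local Pohozaev identity, which measures the force of the wall on the vortices. The three theorems are then deduced from it. Denote
$$B=B_{d_0/2},\quad Z=-U(\cdot-a),\quad\nu^{in}=\nu|_B,\quad z^{out}=K*(\nu-\nu^{in}),\quad G(z)=\int_0^zg.$$
By Lemmas \ref{poh} and \ref{disk}, Proposition \ref{round} and interior estimates,
\begin{equation}\label{Z}
|\nabla Z|\le\min\{1,Z\}\le e^{-d(x)+o(R)},\qquad|D^2Z|\le CZ,\qquad Z(0)\ge e^{-d_0-o(R)}.
\end{equation}
The last bound follows by integrating $|\nabla\log Z|\le1$ from the wall. We also have
\begin{equation}\label{dom}
|w|\le C\ \text{ in }B_{r_0},\qquad|g(z)|\le Ce^{-3|x|/2}\ \text{ in }B\setminus B_{r_0}.
\end{equation}

The sum in the next statement vanishes for solutions. We keep it because it is needed in the existence proof.

\begin{prop}\label{force}
With $\mathbf n$ the outer normal of $B$,
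\begin{align}
\int\nabla z^{out}\,d\nu^{in}&=-4\pi\sum_jN_j\nabla w(p_j)+\int_{\partial B}G(z)\,\mathbf n\,ds,\label{loc}\\
\int\nabla Z\,d\nu^{in}&=-4\pi\sum_jN_j\nabla w(p_j)+o(Z(0)).\label{bal}
\end{align}
\end{prop}

\begin{proof}
Put $z_0=K*(\mathbf 1_Bg(z))$, so that $z=z^{out}+z_0+4\pi\sum N_jK(\cdot-p_j)$. Multiply the gradient of this identity by $g(z)$ and integrate over $B$. Since $\nabla K$ is odd, we get
$$\int_{\partial B}G(z)\mathbf n=\int_Bg(z)\nabla z^{out}-4\pi\sum N_j\nabla z_0(p_j).$$
The function $4\pi K+2\log|x|$ is even and $C^1$. Hence $\sum N_j\nabla(z^{out}+z_0+w)(p_j)=0$, and \eqref{loc} follows.

The boundary term in \eqref{loc} is at most $e^{-3d_0/2+o(R)}$. Since $Z=K*g(Z)$, we have $z^{out}-Z=K*\cE$ with $\cE=\mathbf 1_{B^c}\nu-g(Z)$. In $B$, $|\cE(y)|\le e^{2(|y|-d_0)+o(R)}$. Outside $B$,
$$|\cE(y)|\le Ce^{-cR}\min\{1,z+Z\},\qquad\min\{|y|,d(y)\}\ge d_0-|y|.$$
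So Lemma \ref{disk}(1) gives, in both regions,
\begin{equation}\label{err}
|\cE(y)|\le e^{-cR}\min\{1,e^{|y|-d_0}\}.
\end{equation}
Splitting the convolution at $|x-y|=R$, we obtain
\begin{equation}\label{conv}
|\nabla K*\cE(x)|\le CR^2e^{-cR}e^{|x|-d_0}.
\end{equation}
By \eqref{dom}, $\int e^{|x|}d\nu^{in}\le C$. Hence all errors are $O(e^{-d_0-cR})$, which is $o(Z(0))$ by \eqref{Z}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
By Lemma \ref{poh} and \eqref{dom}, $w$ converges in $C^1_{loc}$. So $u$ converges locally to a solution $v$, and $v\in\cT$ by Lemma \ref{disk}(1).

The functions $Z/Z(0)$ are bounded by $e^{|x|}$, as are their gradients. They converge in $C^2_{loc}$ to a positive solution $E$ of $\Delta E=E$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{lim}
\frac1{Z(0)}\int\nabla Z\,d\nu^{in}\to\int\nabla E\,d\nu_v.
\end{equation}
This limit vanishes, by \eqref{bal} and Lemma \ref{poh}. There are two cases.

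\step{Case 1:} $|a|\to\infty$ and $a/|a|\to e$. Since $Z$ is an increasing function of $|x-a|$, the limit $E$ is a nonincreasing function of $e\cdot x$. Thus $E=\exp(-e\cdot x)$, and the limit in \eqref{lim} is $-e\int E\,d\nu_v\ne0$. This case is impossible.

\step{Case 2:} $a\to a_\infty$. Then $E=I_0(|x-a_\infty|)/I_0(|a_\infty|)$, and
\begin{equation}\label{grad}
\int\nabla E\,d\nu_v=-\nabla\Phi_v(a_\infty)/I_0(|a_\infty|).
\end{equation}
So $a_\infty=a_v$.

\medskip
In $B$ we have $U(\cdot-a)\to0$ uniformly, and $u-v\to0$ uniformly by local convergence and Lemma \ref{disk}(1). Outside $B$ we have $v\to0$ uniformly, and Proposition \ref{round} applies. Since $|\nabla U|\le1$, we may replace $a$ by $a_v$. The convergence of the profile is part of Proposition \ref{round}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
By Lemma \ref{top}, we may take $\eps$ so small that no other element of $\cT$ lies within distance $\eps$ of $v$. We divide the proof into three steps.

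\step{Step 1:} Uniqueness. Suppose that $u_1\ne u_2$ both satisfy the stated inequality, along a sequence $R\to\infty$. By the proof of Theorem \ref{main1}, both converge locally to $v$, and their centers $a_1,a_2$ tend to $a_v$. We may take $b=0$ for both, so that $d_0=R$ and they share $\chi$ and $B$. An index $i=1,2$ marks the objects belonging to $u_i$. Put
$$\eta=u_1-u_2,\qquad m=\|\eta\|_\infty\in(0,\infty),\qquad\alpha=|a_1-a_2|.$$

We first claim that
\begin{equation}\label{eta}
|\eta(x)|\le m\,e^{|x|-R+o(R)}\quad\text{in }B_R.
\end{equation}
We have $\Delta\eta+V\eta=0$, where $V\to f'(v)$ locally uniformly. Given $\theta\in(0,1)$, there is $T$ such that $V\le-\theta^2$ for $T\le|x|\le R-T$. Let $m_T=\sup_{B_T}|\eta|$. In this annulus,
$$|\eta|\le m\frac{I_0(\theta|x|)}{I_0(\theta(R-T))}+m_T\frac{K_0(\theta|x|)}{K_0(\theta T)}.$$
If $m_TI_0(\theta(R-T))/m\to\infty$, then $\eta/m_T$ converges to a nonzero bounded solution of the linearized equation at $v$. This is excluded. So $m_T\le Cm/I_0(\theta(R-T))$, and letting $\theta\to1$ proves \eqref{eta}.

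Next we compare the walls. By \eqref{eta} and interior estimates, $\|h_1-h_2\|_\infty\le me^{-cR}$. Put $\phi_i=\hat u_i(a_i+\cdot)-U$ and $\omega=\phi_1-\phi_2$. Proposition \ref{round} and \eqref{cut} give
$$\|\phi_i\|_{C^1}\le e^{-cR},\qquad\|\cL\omega\|_*\le e^{-cR}(m+\alpha+\|\omega\|_\infty).$$
By \eqref{center}, Lemma \ref{lin} applies to $\omega$, so $\|\omega\|_\infty\le e^{-cR}(m+\alpha)$. Moreover
$$\hat u_1-\hat u_2+Z_1-Z_2=\omega(\cdot-a_1)+\phi_2(\cdot-a_1)-\phi_2(\cdot-a_2)=O\big(e^{-cR}(m+\alpha)\big).$$
Together with \eqref{eta} and $|Z_1-Z_2|\le\alpha$, this yields
\begin{equation}\label{diff}
m\le C\alpha,\qquad|z_1-z_2-(Z_1-Z_2)|\le\alpha e^{-cR}\quad\text{outside }B.
\end{equation}
In particular $\alpha>0$.

Now subtract the identities \eqref{loc}:
$$\int\nabla(z_1^{out}-z_2^{out})\,d\nu_1^{in}=\int_{\partial B}\big(G(z_1)-G(z_2)\big)\mathbf n-\int_B\big(g(z_1)-g(z_2)\big)\nabla z_2^{out}.$$
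In $B$ we have the three bounds
$$\min\{1,z_i\}\le e^{-|x|+o(R)},\qquad|\eta|\le\alpha e^{|x|-R+o(R)},\qquad|\nabla z_2^{out}|\le e^{|x|-R+o(R)},$$
the last by \eqref{Z} and \eqref{conv}. So the right side is at most $\alpha e^{-3R/2+o(R)}$.

On the left, $z_1^{out}-z_2^{out}=Z_1-Z_2+K*(\cE_1-\cE_2)$. By \eqref{Z}, $|Z_1-Z_2|\le\alpha e^{-d(y)+o(R)}$. Thus $|\cE_1-\cE_2|\le\alpha e^{-2d(y)+o(R)}$ in $B$. Outside $B$, the bounds on $g'$ and $g''$ give
$$|\cE_1-\cE_2|\le C\min\{1,z_1+z_2\}\,|z_1-z_2-Z_1+Z_2|+C|Z_1-Z_2|\max_i|z_i-Z_i|.$$
By \eqref{diff} and Proposition \ref{round}, $(\cE_1-\cE_2)/\alpha$ therefore satisfies \eqref{err}, and hence \eqref{conv}. We conclude that
$$\int\nabla(Z_1-Z_2)\,d\nu_1^{in}=o(\alpha Z_1(0)).$$
Divide by $\alpha Z_1(0)$ and let $(a_1-a_2)/\alpha\to e$. Dominated convergence, justified by \eqref{Z} and \eqref{dom}, gives $D^2\Phi_v(a_v)e=0$. This contradicts the positivity of the Hessian.

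\step{Step 2:} Existence. We use a Lyapunov-Schmidt reduction. Let $|a-a_v|\le1$ and $U_a=U(\cdot-a)$. Translation by $a$ changes $q$ only by a bounded factor. Put $\Theta=\zeta(|x-a|-R)\nabla U_a$, where $\zeta\ge0$ is a fixed nonzero bump function supported in $(-1,1)$. Then $\int\Theta\otimes\nabla U_a$ is a multiple of the identity of order $R$.

For bounded $\phi$, let $\Psi\phi$ be the decaying solution of
$$(\Delta+f'(v))\Psi\phi=-(f'(v)+1)\phi.$$
Nondegeneracy, Lemma \ref{top} and comparison show that it exists and that $|\Psi\phi|\le C\|\phi\|_\infty e^{-|x|/2}$. The function $u=v+U_a+\phi+\Psi\phi$ solves
\begin{equation}\label{proj}
\Delta u+f(u)=4\pi\sum N_j\delta_{p_j}+\gamma\cdot\Theta,\qquad\gamma\in\R^2,
\end{equation}
exactly when $(\Delta+f'(U_a))\phi=\cN(\phi)+\gamma\cdot\Theta$, where
$$\cN(\phi)=f(v)+f(U_a)-f(u)+\big(f'(v)+f'(U_a)+1\big)\phi+f'(v)\Psi\phi.$$
Its derivative is
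$$\cN'(\phi)\psi=\big(f'(v)+f'(U_a)+1-f'(u)\big)\psi+\big(f'(v)-f'(u)\big)\Psi\psi.$$
For $s,t\le0$,
$$|f(s+t)-f(s)-f(t)|+|f'(s+t)-f'(s)-f'(t)-1|\le C(1-e^s)(1-e^t).$$
Also $(1-e^{U_a})e^{-|x|/2}\le e^{-cR}q$. Hence, for $\|\phi\|_\infty\le1$,
$$\|\cN(0)\|_*\le e^{-cR},\qquad\|\cN'(\phi)\psi\|_*\le C(e^{-cR}+\|\phi\|_\infty)\|\psi\|_\infty.$$
Choose $\gamma=\gamma(\phi)$ so that $\cN(\phi)+\gamma\cdot\Theta$ is orthogonal to $\nabla U_a$. Lemma \ref{lin} and the contraction principle give a solution of \eqref{proj} with $\|\phi\|_\infty+|\gamma|\le e^{-cR}$. By uniqueness of the fixed point and elliptic estimates, it depends continuously on $a$ in $C^1_{loc}$.

The proofs of \eqref{bal} and \eqref{lim} apply to this $u$, with $b=0$. Indeed, $|u|$ is small in $T\le|x|\le R-T$ for large fixed $T$, and $u$ solves the equation without sources there. So the comparison in Step 2 of Lemma \ref{disk} gives the bounds of Lemma \ref{disk}(1) for $|u|$. By construction, $|z-Z|\le e^{-cR}$ outside $B$. The measure $\nu$ has the additional term $\gamma\cdot\Theta$, which satisfies \eqref{err}. Using \eqref{grad}, we obtain
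$$\frac{4\pi}{Z(0)}\sum_jN_j\nabla w(p_j)=\frac{\nabla\Phi_v(a)}{I_0(|a|)}+o(1),\quad\text{uniformly for }|a-a_v|\le1.$$
On the circle $|a-a_v|=1$ we have $\nabla\Phi_v(a)\cdot(a-a_v)>0$. By Brouwer's theorem the left side vanishes for some $a$, and this $a$ tends to $a_v$.

For this $a$, identity \eqref{div} with constant $X$ gives $\int(\gamma\cdot\Theta)\nabla u=0$. Since $\nabla u=\nabla U_a+O(e^{-cR})$ on the support of $\Theta$, it follows that $\gamma=0$. Thus $u\in\cS_R$, and $u-v-U(\cdot-a_v)\to0$ uniformly.

\step{Step 3:} The count. If every element of $\cT$ is nondegenerate, then $\cT$ is finite by Lemma \ref{top}. For small $\eps$ and large $R$, the corresponding neighborhoods are disjoint. They cover $\cS_R$ by Theorem \ref{main1}, and each contains exactly one solution by Steps 1 and 2.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
Lemma \ref{top}(2) and Theorem \ref{main2} give $\#\cS_R=1$ for all large $R$. If $J=1$, rotations about $p_1$ preserve $\cS_R$, so its only element is radial.
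\end{proof}

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BG} S. Bolognesi and S. B. Gudnason, \emph{A note on Chern-Simons solitons: a type III vortex from the wall vortex}, arXiv:0711.3803.

\bibitem{CI} D. Chae and O. Yu. Imanuvilov, \emph{The existence of non-topological multivortex solutions in the relativistic self-dual Chern-Simons theory}, Comm. Math. Phys. 215 (2000), 119--142.

\bibitem{CFL} H. Chan, C.-C. Fu and C.-S. Lin, \emph{Non-topological multi-vortex solutions to the self-dual Chern-Simons-Higgs equation}, Comm. Math. Phys. 231 (2002), 189--221.

\bibitem{CHMY} X. Chen, S. Hastings, J. B. McLeod and Y. Yang, \emph{A nonlinear elliptic equation arising from gauge field theory and cosmology}, Proc. Roy. Soc. London A 446 (1994), 453--478.

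\bibitem{C} K. Choe, \emph{Uniqueness of the topological multivortex solution in the self-dual Chern-Simons theory}, J. Math. Phys. 46 (2005), 012305.

\bibitem{CKL} K. Choe, N. Kim and C.-S. Lin, \emph{Existence of self-dual non-topological solutions in the Chern-Simons Higgs model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 837--852.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HKP} J. Hong, Y. Kim and P. Y. Pac, \emph{Multivortex solutions of the Abelian Chern-Simons-Higgs theory}, Phys. Rev. Lett. 64 (1990), 2230--2233.

\bibitem{JLW} R. Jackiw, K. Lee and E. J. Weinberg, \emph{Self-dual Chern-Simons solitons}, Phys. Rev. D 42 (1990), 3488--3499.

\bibitem{JW} R. Jackiw and E. J. Weinberg, \emph{Self-dual Chern-Simons vortices}, Phys. Rev. Lett. 64 (1990), 2234--2237.

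\bibitem{LZ} Y. Lee and L. Zhang, \emph{Non-simple blow-up for the Chern-Simons-Higgs equation on Riemannian surfaces}, arXiv:2609.20042.

\bibitem{LL} J. Li and L. Liu, \emph{The qualitative behavior at a vortex point for the Chern-Simon-Higgs equation}, arXiv preprint, 2023.

\bibitem{L} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981), 267--272.

\bibitem{M} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{NW} W.-M. Ni and J. Wei, \emph{On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems}, Comm. Pure Appl. Math. 48 (1995), 731--768.

\bibitem{O} R. Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979), 1--29.

\bibitem{SY} J. Spruck and Y. Yang, \emph{The existence of non-topological solitons in the self-dual Chern-Simons theory}, Comm. Math. Phys. 149 (1992), 361--376.

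\bibitem{T} G. Tarantello, \emph{Selfdual Gauge Field Vortices: An Analytical Approach}, Birkh\"auser, Boston, 2008.

\bibitem{W} R. Wang, \emph{The existence of Chern-Simons vortices}, Comm. Math. Phys. 137 (1991), 587--597.

\end{thebibliography}

\end{document}
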